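\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Critical smoothness for Schatten-class properties]{Schatten-von Neumann classes of pseudo-differential operators. The critical smoothness.}
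\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which $L^p$ symbol classes of Cordes type, and which isotropic Sobolev spaces, are mapped into the Schatten class $\cB_p$. All $1\le p\le\infty$ and all critical orders are covered. In particular, $\lceil n/2\rceil$ integrable mixed derivatives in $x$ and in $\xi$ make $a(x,D)$ trace class. For isotropic spaces, the answer depends on the quantization matrix $\tau$ only through the rank of $\tau(1-\tau)$.
\end{abstract}

\maketitle

\section{Introduction}

The method of Cordes \cite{Cordes} and Kato \cite{Kato} represents a pseudo-differential operator as an average of phase space translates of a single trace class operator. With it, Arsu \cite{Arsu} proved that $a(x,D)$ lies in the Schatten class $\cB_p$ of $L^2(\R^n)$ when $\partial_x^\alpha\partial_\xi^\beta a\in L^p$ for $|\alpha|,|\beta|\le[n/2]+1$. His main theorem is more precise. After splitting $x$ and $\xi$ into blocks of dimensions $n_i$, it requires mixed $L^p$-smoothness of order $s_i>n_i/2$ in each block. For the $\tau$-quantization with arbitrary real $\tau$ it requires $s_i>n_i$.

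Our aim is to replace these hypotheses by necessary and sufficient ones, for every $p$, every real $\tau$ and every splitting (Theorems \ref{main1} and \ref{main2}). For example, $L^p$-derivatives of orders $|\alpha|,|\beta|\le m$ guarantee $a(x,D)\in\cB_p$ if and only if
\[
m\ge n\Big(\frac1p-\frac12\Big)\quad(1\le p\le2),\qquad m>n\Big(\frac12-\frac1p\Big)\quad(2<p\le\infty).
\]
Thus in even dimensions one derivative in each variable can be dropped even for the trace class. We also settle the problem for the Sobolev spaces $H^s_p(\R^{2n})$ and every matrix $\tau$ (Theorem \ref{main3}). With $\rho=\operatorname{rank}\tau(1-\tau)$, the critical order is $(n+\rho)(2/p-1)$ for $p\le2$ and $n(1-2/p)$ for $p\ge2$. When $2<p<\infty$, the critical order suffices precisely if $\rho<n$. So it suffices for the Kohn-Nirenberg quantization and fails for the Weyl quantization.

Much is known above the critical orders. Arsu extended his results to matrices $\tau$ in \cite{Arsu2}, \cite{Arsu3}. For $L^2$-boundedness the order $n/2$ in each variable is critical, by the work of Coifman and Meyer \cite{CM}, Sugimoto \cite{Sugimoto} and Boulkhemair \cite{B1}, \cite{B2}; the last paper treats the Weyl quantization. Kobayashi, Sugimoto and Tomita \cite{KST} proved that $a(x,D)$ is trace class for $a$ in the product Besov space $B^{(n/2,n/2)}_{1,1}$. Interpolating such results gives the right critical orders for $a(x,D)$, but at those orders it gives the Besov spaces with indices $(p,\min(p,p'))$. For $p\ne2$, $p<\infty$, these are strictly smaller than the Sobolev spaces considered here. The modulation space criteria of Gr\"ochenig and Heil \cite{GH} and Toft \cite{Toft}, with the embeddings of Kobayashi and Sugimoto \cite{KS}, show that the order $2n(2/p-1)$ suffices for $1<p\le2$. This is the case $\rho=n$ of our result in that range.

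The estimates that we believe to be new are Proposition \ref{critical}, Proposition \ref{hardy} and Theorem \ref{kernel}. Section 6 contains the examples which show that nothing more is true.

\section{The $\tau$-calculus in the Schr\"odinger representation}

We write $z=(x,\xi)\in\R^{2n}$, $D=-i\partial$ and $\la z\ra=(1+|z|^2)^{1/2}$. Scalar products are antilinear in the first argument. The norm of $\cB_p$ is $\|\cdot\|_p$, and $\cB_\infty$ denotes \emph{all} bounded operators. Constants, including those implied by $\lesssim$, may depend on dimensions, exponents, $\tau$ and fixed auxiliary functions. We use freely the duality and complex interpolation of Schatten classes.

Fix a splitting $n=n_1+\dots+n_k$ and set $n_{k+i}=n_i$. Then $x=(z_1,\dots,z_k)$ and $\xi=(z_{k+1},\dots,z_{2k})$, with \emph{blocks} $z_i\in\R^{n_i}$. For $s\ge0$ and $\bs\in[0,\infty)^{2k}$ put
\[
J^s=(1-\triangle)^{s/2},\qquad J^{\bs}=\prod_{i=1}^{2k}(1-\triangle_{z_i})^{s_i/2}.
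\]
For $1\le p\le\infty$ and nonnegative integers $\bm=(m_1,\dots,m_{2k})$, the spaces $H^s_p$, $H^{\bs}_p$, $W^{\bm}_p$ on $\R^{2n}$ are defined, respectively, by the norms
\[
\|J^sa\|_{L^p},\qquad\|J^{\bs}a\|_{L^p},\qquad\sum_{|\alpha_1|\le m_1,\dots,|\alpha_{2k}|\le m_{2k}}\|\partial_{z_1}^{\alpha_1}\cdots\partial_{z_{2k}}^{\alpha_{2k}}a\|_{L^p}.
\]
They decrease as the orders increase. By Fubini's theorem, an inequality between $L^p$-norms for linear operators acting in one block can be applied in all blocks successively. For example, $W_p^{\bm}=H_p^{\bm}$ if $1<p<\infty$.

Let $\tau$ be a real $n\times n$ matrix; real numbers are identified with scalar matrices. For $a\in\cS'(\R^{2n})$, the operator $\Op_\tau(a):\cS\to\cS'$ has kernel
\begin{equation}\label{op}
(2\pi)^{-n}\int e^{i(x-y)\cdot\xi}a((1-\tau)x+\tau y,\xi)\,d\xi .
\end{equation}
Thus $\Op_0(a)=a(x,D)$, and
\begin{equation}\label{HS}
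\|\Op_\tau(a)\|_2=(2\pi)^{-n/2}\|a\|_{L^2},\qquad\Op_\tau(a)^*=\Op_{1-\tau}(\bar a).
\end{equation}
If $\mathcal E$ is one of the spaces above, the closed graph theorem shows that $\Op_\tau(\mathcal E)\subset\cB_p$ is equivalent to $\|\Op_\tau(a)\|_p\lesssim\|a\|_{\mathcal E}$. For $p<\infty$ it is enough to prove this estimate for $a\in C_0^\infty$.

Let $\cW(x,\xi)u(y)=e^{i(y-x/2)\cdot\xi}u(y-x)$. For $\zeta=(v,\eta)\in\R^{2n}$ put
\[
\zeta^\sharp=(\eta,-v),\qquad A\zeta=(\tau v,(1-\tau)^T\eta),\qquad B=A-1,
\]
and $a_{z,\zeta}(z')=e^{i(z'-z)\cdot\zeta^\sharp}a(z'-z)$. Substitution in \eqref{op} gives
\begin{equation}\label{cov}
\Op_\tau(a_{z,\zeta})=c(z,\zeta)\,\cW(z+A\zeta)\Op_\tau(a)\cW(z+B\zeta)^*,\qquad|c(z,\zeta)|=1 .
\end{equation}
The null spaces of $A$ and $B$ both have dimension
\[
d=\dim\ker\tau+\dim\ker(1-\tau)=n-\rho,\qquad\text{where }\rho=\operatorname{rank}\tau(1-\tau).
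\]

Let $\varphi$ be the $L^2$-normalized Gaussian, $\varphi_w=\cW(w)\varphi$, and let $\Phi\in\cS(\R^{2n})$ be the $\tau$-symbol of the projection onto $\varphi$. The map $Vu(w)=(2\pi)^{-n/2}(\varphi_w,u)$ is an isometry into $L^2(\R^{2n})$ and preserves Schwartz functions. For a function $F(z,\zeta)$, let $T(F)$ be the integral operator on $\R^{2n}$ whose kernel takes the value $F(z,\zeta)$ at $(z+A\zeta,z+B\zeta)$. This change of variables preserves measure. By \eqref{HS} and \eqref{cov} we have, as forms on $\cS$,
\begin{equation}\label{gabor}
\Op_\tau(a)=V^*T(F_a)V,\qquad|F_a(z,\zeta)|=(2\pi)^{-2n}|(\Phi_{z,\zeta},a)| .
\end{equation}

\section{Almost orthogonality in phase space}

Throughout this section $2\le p\le\infty$. We write $\|F\|_{p,2}$ for the $L^p$-norm of $z\mapsto\|F(z,\cdot)\|_{L^2}$.

\begin{lemma}\label{amalgam}
Let $J=m(D)$ be $J^s$ or $J^{\bs}$. Then $\|m(\zeta^\sharp)F_a\|_{p,2}\lesssim\|Ja\|_{L^p}$.
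\end{lemma}

\begin{proof}
By Peetre's inequality, $J\phi J^{-1}$ is $L^2$-bounded for $\phi\in\cS$. Also $|\partial^\alpha(1/m)|\lesssim1/m$. Commuting the polynomial $\la\cdot\ra^{2n}$ through $J^{-1}$, we see that $J\bar\Phi J^{-1}\la\cdot\ra^{2n}$ is $L^2$-bounded. Hence, by Plancherel's theorem,
\[
\|m(\zeta^\sharp)F_a(z,\zeta)\|_{L^2_\zeta}^2=C\|J(\bar\Phi(\cdot-z)a)\|_{L^2}^2\lesssim(\la\cdot\ra^{-4n}*|Ja|^2)(z).
\]
Now take the $L^{p/2}$-norm.
\end{proof}

The next estimate is a form of those in \cite{B1}, \cite{B2}.

\begin{lemma}\label{block}
Let $\Omega\subset\R^{2n}$ be a box centred at $0$ with $A\Omega\cup B\Omega\subset C_1\Omega$. If $F$ vanishes for $\zeta\notin\Omega$, then $\|T(F)\|_p\le C|\Omega|^{1/2-1/p}\|F\|_{p,2}$, where $C=C(n,C_1)$.
\end{lemma}

\begin{proof}
The case $p=2$ is an identity, so by interpolation we may take $p=\infty$. Tile the $z$-space by translates $Q$ of $\Omega$ and put $Q^*=Q+C_1\Omega$. The kernel of $T(1_Q(z)F)$ is supported in $Q^*\times Q^*$ and has $L^2$-norm at most $|\Omega|^{1/2}\|F\|_{\infty,2}$. The sets $Q^*$ have bounded overlap, so the Schwarz inequality gives the result.
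\end{proof}

\begin{corollary}\label{above}
$(\mathrm a)$ If $\tau\in\R$ and $s_i>n_i(1/2-1/p)$ for all $i$, then $\Op_\tau(H_p^{\bs})\subset\cB_p$.

$(\mathrm b)$ If $\tau$ is any matrix and $s>n(1-2/p)$, then $\Op_\tau(H_p^s)\subset\cB_p$.
\end{corollary}

\begin{proof}
For (a), cut $F_a$ into the pieces where $2^{j_i}\le\la\zeta_i^\sharp\ra<2^{j_i+1}$ for all $i$. Since $A$ and $B$ are diagonal, the two lemmas bound the corresponding operator by $C\prod_i2^{j_i(n_i(1/2-1/p)-s_i)}\|a\|_{H_p^{\bs}}$. Sum and use \eqref{gabor}. For (b), use the sets $\Gamma_j=\{2^j\le\la\zeta\ra<2^{j+1}\}$ and take cubes for $\Omega$.
\end{proof}

At the critical order we use a Cotlar-Stein expansion of the trace; compare \cite{Carbery}. The required decay comes from the null spaces of $A$ and $B$.

\begin{proposition}\label{critical}
If $\rho<n$, $2\le p<\infty$ and $s=n(1-2/p)$, then $\Op_\tau(H_p^s)\subset\cB_p$.
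\end{proposition}

\begin{proof}
Let $F_j$ vanish for $\zeta\notin\Gamma_j$. Put $T_j=T(F_j)$ and $\alpha_j(p)=2^{jn(1-2/p)}\|F_j\|_{p,2}$. We claim that, for finite sums,
\begin{equation}\label{sum}
\Big\|\sum_jT_j\Big\|_p^p\lesssim\sum_j\alpha_j(p)^p .
\end{equation}
For $F_j=1_{\Gamma_j}F_a$ the right side is at most $\|\la\zeta\ra^sF_a\|_{p,2}^p$, because $\ell^2\subset\ell^p$. So \eqref{sum} and Lemma \ref{amalgam} prove the proposition.

Let $j\le l$, and use the cubes $Q$, $Q^*$ of side comparable to $2^j$ from the proof of Lemma \ref{block}. Then
\[
T_j^*T_l=\sum_QT(1_QF_j)^*\,1_{Q^*}T_l,
\]
and the term indexed by $Q$ has range in $L^2(Q^*)$. The kernel of $1_{Q^*}T_l$ involves only points $z\in Q^*-A\Gamma_l$. Since $A$ is singular, this set has measure $\lesssim2^{j+(2n-1)l}$. Therefore
\[
\|T_j^*T_l\|_2^2\lesssim\sum_Q\|1_QF_j\|_{2,2}^2\,\|1_{Q^*}T_l\|_2^2\lesssim2^{j-l}\alpha_j(2)^2\alpha_l(\infty)^2 .
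\]
Lemma \ref{block} also gives
\[
\|T_j^*T_l\|_2\lesssim\alpha_j(\infty)\alpha_l(2),\qquad\|T_j^*T_l\|_\infty\lesssim\alpha_j(\infty)\alpha_l(\infty).
\]
We interpolate bilinearly halfway between the first two bounds, and then with the third. This yields
\[
\|T_j^*T_l\|_{p/2}\lesssim2^{-|j-l|/p}\alpha_j(p)\alpha_l(p),\qquad4\le p<\infty .
\]
Taking adjoints removes the restriction $j\le l$. The same bound holds for $T_jT_l^*$, since $B$ is singular too.

If $p\ge4$ is an even integer, the left side of \eqref{sum} is the sum of all $\Tr(T_{j_1}^*T_{j_2}\cdots T_{j_{p-1}}^*T_{j_p})$. Apply H\"older's inequality, keeping together two adjacent factors whose indices differ most. The trace is at most
\[
C2^{-(\max j_i-\min j_i)/p^2}\sum_{i=1}^p\alpha_{j_i}(p)^p
\]
in modulus, and summation gives \eqref{sum}. For $p=2$, \eqref{sum} holds because the $\Gamma_j$ are disjoint. Interpolation of the linear map $(F_j)\mapsto\sum T_j$ gives all $2\le p<\infty$.
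\end{proof}

\section{Factorization and localization}

We turn to $p\le2$. As in \cite{Cordes}, we obtain trace class operators as products of two Hilbert-Schmidt operators. Here the factors are adapted to $\tau$.

\begin{lemma}\label{factor}
For $0\le l\le j$ and $a\in\cS(\R^{2n})$,
\[
\|\Op_\tau(a)\|_1\lesssim2^{nj-d(j+l)/2}\sum_{|\alpha|+|\beta|\le4n}\|(2^lz)^\alpha(2^{-j}D_z)^\beta a\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the matrix equal to $2^{-j}$ on the range of $\tau$ and to $2^l$ on its orthogonal complement. Define $S'$ in the same way from $(1-\tau)^T$, and put $L=\la S'D\ra^{2n}\la Sx\ra^{2n}$. Then
\[
\|L^{-1}\|_2=C(\det S\det S')^{-1/2}=C2^{nj-d(j+l)/2}.
\]
By \eqref{op}, left multiplication of $\Op_\tau(a)$ by $Sx$ and by $S'D$ acts on $a$, respectively, as
\[
Sx-2^{-j}\tau D_\xi\qquad\text{and}\qquad S'\xi+2^{-j}(1-\tau)^TD_x .
\]
These are linear combinations, with bounded coefficients, of components of $2^lz$ and $2^{-j}D_z$. The commutators of those components are constants of modulus at most $1$. By \eqref{HS}, $\|L\Op_\tau(a)\|_2$ is therefore bounded by a constant times the sum in the statement.
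\end{proof}

\begin{proposition}\label{hardy}
For every matrix $\tau$ we have $\Op_\tau(H^s_p)\subset\cB_p$ if $1<p\le2$ and $s=(n+\rho)(2/p-1)$, or if $p=1$ and $s>n+\rho$.
\end{proposition}

\begin{proof}
Put $s_0=n+\rho=2n-d$, and let $h^1=F^0_{1,2}$ be the local Hardy space on $\R^{2n}$. We show that $\Op_\tau$ maps $F^{s_0}_{1,2}=J^{-s_0}h^1$ boundedly into $\cB_1$. This suffices, because $H_1^s\subset F^{s_0}_{1,2}$ for $s>s_0$, and $[F^{s_0}_{1,2},L^2]_\theta=H_p^{(1-\theta)s_0}$ for $1/p=1-\theta/2$ (see \cite{FJ}).

By Goldberg's atomic decomposition \cite{Goldberg} and \eqref{cov}, we need a uniform bound on $\|\Op_\tau(J^{-s_0}b)\|_1$ for the following functions $b$. They are supported in a cube of side $2^{-l}$, $l\ge0$, centred at $0$, satisfy $|b|\le2^{2nl}$, and have integral zero if $l>0$. A dyadic partition of unity gives
\[
J^{-s_0}b=\sum_{j\ge0}2^{-js_0}b_j,\qquad b_j=2^{2nj}\kappa_j(2^j\cdot)*b,
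\]
with $\{\kappa_j\}$ bounded in $\cS$. If $j\ge l$, the sum in Lemma \ref{factor} for $b_j$ is $\lesssim2^{nl}$. Hence
\[
2^{-js_0}\|\Op_\tau(b_j)\|_1\lesssim2^{-(n-d/2)(j-l)} .
\]
If $j<l$, cancellation gives $b_j=2^{j-l}2^{2nj}\kappa(2^j\cdot)$ with $\kappa$ in a fixed bounded subset of $\cS$. Lemma \ref{factor}, with both parameters equal to $j$, gives $2^{-js_0}\|\Op_\tau(b_j)\|_1\lesssim2^{j-l}$. As $d\le n$, the sum over $j$ is bounded.
\end{proof}

For the mixed spaces we localize. Choose $\omega\in C_0^\infty$, supported in $Q_0=[-1,1]^{2n}$, which is a product of functions of one variable and whose integer translates sum to $1$. Put $a^w=\omega\,a(\cdot+w)$ for $w\in\Z^{2n}$. Then
\begin{equation}\label{loc}
\sum_w\|a^w\|_{W_1^{\bm}}\lesssim\|a\|_{W_1^{\bm}},\qquad\sum_w\|a^w\|_{H_p^{\bs}}^p\lesssim\|a\|_{H_p^{\bs}}^p\quad(1<p<\infty).
\end{equation}
Indeed, in one block this follows from the Leibniz rule for integer orders, and from interpolation for the other orders. We write $[K]$ for the integral operator on $L^2(\R^n)$ with kernel $K(x,\xi)$. Part (a) of the next lemma is the modulation space criterion of \cite{GH}, \cite{Toft}.

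\begin{lemma}\label{local}
Let $1\le p\le2$ and $a\in C_0^\infty$. Then
\[
(\mathrm a)\quad\|\Op_\tau(a)\|_p^p\lesssim\sum_w\|\widehat{a^w}\|_{L^p}^p,\qquad\qquad(\mathrm b)\quad\|\Op_0(a)\|_p^p\lesssim\sum_w\|[a^w]\|_p^p .
\]
\end{lemma}

\begin{proof}
Take $\tilde\omega\in C_0^\infty$ equal to $1$ on $Q_0$. It suffices to show that the maps
\[
(\widehat{f_w})\mapsto\sum_w\Op_\tau\big((\tilde\omega f_w)(\cdot-w)\big),\qquad([K_w])\mapsto\sum_w\Op_0\big((1_{Q_0}K_w)(\cdot-w)\big)
\]
are bounded into $\cB_p$, from $\ell^p(L^p)$ and $\ell^p(\cB_p)$ respectively. For $p=2$ use \eqref{HS} and bounded overlap. For $p=1$, the first map is bounded because all $\Op_\tau(\tilde\omega_{w,\zeta})$ have the same finite trace norm. For the second map, $\Op_0(1_{Q_0}K)$ is a multiple of $[e^{ix\cdot\xi}1_{Q_0}K]$ composed with the Fourier transform. Expanding the exponential in a power series bounds its trace norm by $C\|[K]\|_1$. Translation of the symbol preserves this norm. Now interpolate.
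\end{proof}

\begin{corollary}\label{general}
Let $\tau\in\R$. If $1<p\le2$ and $s_i\ge n_i(2/p-1)$ for all $i$, then $\Op_\tau(H_p^{\bs})\subset\cB_p$. If $m_i\ge\max(n_i,2)$ for all $i$, then $\Op_\tau(W_1^{\bm})\subset\cB_1$.
\end{corollary}

\begin{proof}
On $\R^r$ we have
\[
\|\hat f\|_{L^p}\lesssim\|J^{r(2/p-1)}f\|_{L^p}\quad(1<p\le2),\qquad\|\hat f\|_{L^1}\lesssim\sum_{|\alpha|\le\max(r,2)}\|\partial^\alpha f\|_{L^1}.
\]
The first is a consequence of the Hardy-Littlewood inequality $\int|\hat g|^p|\eta|^{r(p-2)}d\eta\lesssim\|g\|_{L^p}^p$. The second is elementary for $r=1$. For $r\ge2$ it is due to Bourgain and to Pe\l czy\'nski and Wojciechowski; see \cite{PW}, \cite{Kolyada}. Apply these to $a^w$ in each block, and use Lemma \ref{local}(a) and \eqref{loc}.
\end{proof}

\section{Integral operators with kernels of critical smoothness}

For $\tau=0$ the orders in Corollary \ref{general} can be halved. By Lemma \ref{local}(b) this is a question about integral operators, and we answer it through their wavelet matrices.

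We say that a set $\cA$ of matrix positions $\lambda=(\mu,\nu)$ has \emph{degree at most $N$} if it has at most $N$ elements in each row and in each column. All such sets below are finite, and $N\ge1$.

\begin{lemma}\label{matrix}
Let $1\le p<2$ and $0<\varepsilon<1/p-1/2$. Suppose that a matrix $c=(c_\lambda)$ satisfies $\|c\|_{\ell^p(\cA)}\le N^\varepsilon$ for all $N$ and all $\cA$ of degree at most $N$. Then $\|c\|_p\le C(p,\varepsilon)$.
\end{lemma}

\begin{proof}
Let $q=p'$, and let $U$ be a finitely supported matrix with $\|U\|_q\le1$. Denote by $r_\mu$, $r'_\nu$ the $\ell^2$-norms of its rows and columns. Their squares are the diagonal entries of $UU^*$ and $U^*U$, so both sequences have $\ell^q$-norm at most $1$. The sets
\[
\cA_m=\{(\mu,\nu):2^{-m-1}\max(r_\mu,r'_\nu)<|U_{\mu\nu}|\le2^{-m}\max(r_\mu,r'_\nu)\},\qquad m\ge0,
\]
partition the support of $U$, and $\cA_m$ has degree at most $4^{m+1}$. For $q<\infty$,
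\[
\sum_{\cA_m}|U_{\mu\nu}|^q\le2^{-m(q-2)}\sum_{\mu,\nu}|U_{\mu\nu}|^2\big(r_\mu^{q-2}+(r'_\nu)^{q-2}\big)\le2\cdot2^{-m(q-2)}.
\]
Thus $\|U\|_{\ell^q(\cA_m)}\le2\cdot4^{-m(1/p-1/2)}$, which also holds for $q=\infty$. H\"older's inequality gives $\sum|U_\lambda c_\lambda|\lesssim\sum_m4^{m(\varepsilon-1/p+1/2)}$, and duality finishes the proof.
\end{proof}

Fix real Daubechies father and mother wavelets of class $C^{2n}$, supported in $[0,C_0]$, the mother having vanishing moments up to order $2n$ \cite{Daubechies}. In each block they generate an orthonormal basis with levels $j\ge0$. Its elements are products of one-dimensional wavelets of scale $2^{-j}$, and at least one factor is a mother unless $j=0$. Taking products over the blocks gives an orthonormal basis
\[
\psi_\lambda(x,\xi)=\psi_\mu(x)\psi_\nu(\xi),\qquad\lambda=(\mu,\nu),
\]
of $L^2(\R^{2n})$. Each $\lambda$ has a level $\bj(\lambda)=(j_1,\dots,j_{2k})$ and a supporting box $R_\lambda=R_\mu\times R_\nu$, of side $C_02^{-j_i}$ in the $i$-th block. Boxes of a given level have bounded overlap. The matrix of $[K]$ is $c_\lambda=(\psi_\lambda,K)$.

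For $\bt\in\Z^{2k}$ put $|\bt|=\max|t_i|$, $t_i^+=\max(t_i,0)$ and
\[
\sigma_1(\bt)=\sum_{i\le k}n_it_i^+,\qquad\sigma_2(\bt)=\sum_{i>k}n_it_i^+,\qquad\sigma=\sigma_1+\sigma_2 .
\]
Call $\lambda'$ a \emph{$\bt$-neighbour} of $\lambda$ if $R_{\lambda'}$ meets $R_\lambda$ and $\bj(\lambda')=\bj(\lambda)+\bt$. In that case
\begin{equation}\label{meet}
|R_\lambda\cap R_{\lambda'}|\le2^{-\sigma(\bt)}|R_\lambda|=2^{-\sigma(-\bt)}|R_{\lambda'}| .
\end{equation}
The $\bt$-neighbours of $\lambda$ occupy at most $C2^{\sigma_1(\bt)}$ rows and $C2^{\sigma_2(\bt)}$ columns. So if $\cA$ has degree at most $N$, then for every $\lambda$
\begin{equation}\label{count}
\#\{\bt\text{-neighbours of }\lambda\text{ in }\cA\}\le CN2^{\min(\sigma_1(\bt),\sigma_2(\bt))}\le CN2^{\sigma(\bt)/2}.
\end{equation}

Fix an integer $h_0\ge1$. For $\lambda\in\cA$, let $\cA_\lambda$ consist of those $\lambda'\in\cA$ which are $\bt$-neighbours of $\lambda$ with $\max_it_i=|\bt|>h_0$. Put
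\[
E_\lambda=R_\lambda\setminus\bigcup_{\lambda'\in\cA_\lambda}R_{\lambda'} .
\]
These sets show that the boxes indexed by $\cA$ are sparse, in the sense familiar from the covering argument of C\'ordoba and Fefferman \cite{CF}.

\begin{lemma}\label{sparse}
We have $\sum_{\lambda\in\cA}1_{E_\lambda}\lesssim h_0^{2k}$. There is $C_2$ such that $|E_\lambda|\ge|R_\lambda|/2$ whenever $\cA$ has degree at most $N$ and $h_0\ge C_2\log(2N)$.
\end{lemma}

\begin{proof}
If $R_\lambda$ meets $R_{\lambda'}$ and $|\bj(\lambda)-\bj(\lambda')|>h_0$, then $\lambda'\in\cA_\lambda$ or $\lambda\in\cA_{\lambda'}$. In either case $E_\lambda\cap E_{\lambda'}=\emptyset$. Hence at most $(2h_0+1)^{2k}$ levels contribute at any point, which proves the first claim. By \eqref{meet} and \eqref{count}, $|R_\lambda\setminus E_\lambda|\le CN|R_\lambda|\sum_{|\bt|>h_0}2^{-|\bt|/2}$, which proves the second.
\end{proof}

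For $p>1$ we shall combine this lemma with the maximal theorem. For $p=1$ we need the following substitute, proved in the appendix.

\begin{lemma}\label{L1}
Suppose that $n_i=2m_i$ for all $i$, and let $\varepsilon>0$. If $K\in C_0^\infty$ and $\cA$ has degree at most $N$, then $\sum_{\lambda\in\cA}|c_\lambda|\le C_\varepsilon N^\varepsilon\|K\|_{W_1^{\bm}}$.
\end{lemma}

\begin{theorem}\label{kernel}
$(\mathrm a)$ If $1<p<2$ and $s_i=n_i(1/p-1/2)$ for all $i$, then $\|[K]\|_p\lesssim\|K\|_{H_p^{\bs}}$.

$(\mathrm b)$ If $m_i=\lceil n_i/2\rceil$ for all $i$, then $\|[K]\|_1\lesssim\|K\|_{W_1^{\bm}}$.
\end{theorem}

\begin{proof}
We may assume $K\in C_0^\infty$.

(a) For $0<s<r$ the kernel $G_s$ of $J^{-s}$ on $\R^r$ satisfies $|\partial^\alpha G_s(y)|\lesssim|y|^{s-r-|\alpha|}e^{-|y|/2}$. Consequently, if $\psi$ is a wavelet of level $j$ in a block $\R^r$ and $y_0$ lies in its supporting cube,
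\[
|J^{-s}\psi(y)|\lesssim2^{j(r/2-s)}\la2^j(y-y_0)\ra^{-r-1}.
\]
Near the cube this follows from the size of $G_s$. Away from it, use Taylor's formula and the vanishing moments if $j>0$, and the exponential decay if $j=0$.

Let $b=J^{\bs}K$, and let $M$ be the composition of the Hardy-Littlewood maximal operators of the $2k$ blocks. Since $s_i+n_i/2=n_i/p$, we obtain
\[
|c_\lambda|=|(J^{-\bs}\psi_\lambda,b)|\lesssim|R_\lambda|^{1/p}\inf_{R_\lambda}Mb .
\]
If $\cA$ has degree at most $N$, Lemma \ref{sparse} and the maximal theorem give
\[
\sum_{\lambda\in\cA}|c_\lambda|^p\lesssim\sum_{\lambda\in\cA}\int_{E_\lambda}(Mb)^p\lesssim(\log2N)^{2k}\|b\|_{L^p}^p .
\]
Now apply Lemma \ref{matrix}.

(b) Add one variable to each block of odd dimension, and multiply $K$ by a fixed $C_0^\infty$ function of that variable with $L^2$-norm one. The trace norm is unchanged, and the $W_1^{\bm}$-norm grows by at most a constant factor. We now have $n_i=2m_i$, so Lemmas \ref{L1} and \ref{matrix} apply.
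\end{proof}

\section{Some extremal symbols}

In this section we prove the necessary conditions. In the statements about mixed spaces, $k=1$ and $\tau$ is real.

\begin{lemma}\label{small}
Let $1\le p\le2$.

$(\mathrm a)$ If $\Op_\tau(H_p^s)\subset\cB_p$, then $s\ge(n+\rho)(2/p-1)$, and the inequality is strict if $p=1$.

$(\mathrm b)$ Put $n_\tau=n/2$ for $\tau\in\{0,1\}$ and $n_\tau=n$ otherwise. If $\Op_\tau(H_p^{(s,s')})\subset\cB_p$, then $s\ge n_\tau(2/p-1)$, and the inequality is strict if $p=1$.

$(\mathrm c)$ If $\Op_\tau(W_1^{(m,m')})\subset\cB_1$, then $m\ge n_\tau$. If moreover $n=1$ and $\tau\notin\{0,1\}$, then $m\ge2$.
\end{lemma}

\begin{proof}
Let $r=2n$ in (a) and $r=n$ in (b), (c). Choose $\phi\ne0$ with $0\le\hat\phi\in C_0^\infty(\{\eta\in\R^r:\eta_1>0\})$, and put $\phi_R=R^r\phi(R\,\cdot)$ for $R\ge1$. Let $a_R=\phi_R$ in (a), and $a_R=\phi_R(x)\varphi(\xi)$ otherwise. We claim that $T_R=\Op_\tau(a_R)$ satisfies
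\begin{equation}\label{schur}
\|T_R\|_\infty\lesssim R^e,\qquad\text{where $e=d$ in (a) and $e=n-n_\tau$ in (b), (c).}
\end{equation}
In (a), the kernel is bounded by $CR^n\la R(x-\tau v)\ra^{-n-1}\la v/R\ra^{-n-1}$, where $v=x-y$. Splitting $v$ along $\ker\tau$ and its orthogonal complement, we find that its integral in $y$ is $\lesssim R^{2\dim\ker\tau}$. Since $x-\tau v=y+(1-\tau)v$, its integral in $x$ is likewise $\lesssim R^{2\dim\ker(1-\tau)}$. Schur's test gives \eqref{schur}. In (b) and (c), the kernel is bounded by $C|\phi_R((1-\tau)x+\tau y)|$, so Schur's test applies if $\tau\notin\{0,1\}$. If $\tau\in\{0,1\}$, use \eqref{HS}.

The norm of $a_R$ in the symbol space is $\lesssim R^{s+r(1-1/p)}$, with $s=m$ and $p=1$ in (c). Hence
\[
R^r\lesssim\|T_R\|_2^2\le\|T_R\|_p^p\|T_R\|_\infty^{2-p}\lesssim R^{sp+r(p-1)+e(2-p)}.
\]
This gives $s\ge(r-e)(2/p-1)$, which is the non-strict inequality in each case.

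Suppose that $p=1$ and $s=r-e$ in (a) or (b). The mollifications of the Bessel kernel $f=G_s$ are bounded in $H_1^s(\R^r)$. By weak-$*$ compactness in $\cB_1$, the operator $G$ with symbol $f$, respectively $f(x)\varphi(\xi)$, is trace class. The operators $R^{-e}T_R$ are uniformly bounded, and they tend weakly to zero because $a_R\to0$ in $\cS'$. So $R^{-e}\Tr(T_R^*G)\to0$. By \eqref{HS}, however, this quantity is a fixed nonzero multiple of
\[
R^{-e}\int\hat\phi(\eta/R)\hat f(\eta)\,d\eta\longrightarrow\int\hat\phi(\eta)|\eta|^{-s}d\eta\ne0 .
\]
For the last claim in (c), repeat the argument with $f(x)=e^{-x}1_{x>0}$. Its mollifications are bounded in $W_1^1(\R)$, and $\hat f(\eta)=(1+i\eta)^{-1}$. The limit is now $\int\hat\phi(\eta)(i\eta)^{-1}d\eta\ne0$.
\end{proof}

The next symbol is a variant of an example of Coifman and Meyer \cite{CM}.

\begin{lemma}\label{unbounded}
Let $2<p\le\infty$, $\tau\in\R$ and $s=n(1/2-1/p)$. There is a symbol $a$ with $\Op_\tau(a)$ unbounded which belongs to $H_p^{(2M,s)}$ and $W_p^{(M,m)}$ for all integers $M\ge0$ and $0\le m\le s$.
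\end{lemma}

\begin{proof}
By taking adjoints we may assume $\tau\ne1$. Let $0\ne\phi\in C_0^\infty(\R^n)$ and
\[
u(x)=\la x\ra^{-n/2}\big(\log(2+|x|^2)\big)^{-1/2}.
\]
Then $u\notin L^2$, while $\la x\ra^su\in L^p$. The kernel $u(x)\phi(y)$ defines an unbounded operator with $\tau$-symbol
\[
a(x,\xi)=\int e^{-iv\cdot\xi}u(x+\tau v)\phi(x-(1-\tau)v)\,dv .
\]
On the support of the integrand, both $v$ and $x+\tau v$ stay within a bounded distance of $x/(1-\tau)$. Integration by parts therefore gives
\[
|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|\le C_{\alpha\beta}\,u(x)\la x\ra^{|\beta|}\la\xi\ra^{-n-1}.
\]
Thus $a\in W_p^{(M,m)}$. Apply the inequality $\|J^sf\|_{L^p}\lesssim\|f\|_{L^p}^{1-s/2n}\|J^{2n}f\|_{L^p}^{s/2n}$ in the variable $\xi$. It gives $\|J_\xi^s\partial_x^\alpha a(x,\cdot)\|_{L^p}\le C_\alpha\la x\ra^su(x)$, so $a\in H_p^{(2M,s)}$.
\end{proof}

In the last lemma we use Khintchine's inequality for two independent families of random signs: for $1\le q<\infty$, $(\mathbb E|\sum\epsilon_w\epsilon'_{w'}b_{ww'}|^q)^{1/q}$ is comparable to $\|b\|_{\ell^2}$.

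\begin{lemma}\label{large}
Let $2<p\le\infty$, let $\tau$ be a matrix, and suppose $\Op_\tau(H_p^s)\subset\cB_p$. Then $s\ge n(1-2/p)$. The inequality is strict if $\rho=n$ or $p=\infty$.
\end{lemma}

\begin{proof}
\textit{Step} 1. Let $p<\infty$. By \eqref{cov}, the $\tau$-symbol $\Phi^{w,w'}$ of the operator $(\varphi_{w'},\cdot)\varphi_w$ is a unimodular multiple of $\Phi_{z,\zeta}$, with $\zeta=w-w'$ and $z=w'-B\zeta$. The functions $\la\zeta\ra^{-s}\la D+\zeta^\sharp\ra^s\Phi$ form a bounded set in $\cS$. Hence
\begin{equation}\label{packet}
|J^s\Phi^{w,w'}(z')|\lesssim\la\zeta\ra^s\la z'-w'+B\zeta\ra^{-2n-1}.
\end{equation}
Let $\Gamma=\Z^{2n}\cap[-R,R]^{2n}$ and $a=\sum_{w,w'\in\Gamma}\epsilon_w\epsilon'_{w'}\Phi^{w,w'}$. The operator $\Op_\tau(a)$ has rank one, and $\mathbb E\|\Op_\tau(a)\|_p^2=(\#\Gamma)^2$. By \eqref{packet}, the function $\sum_{w,w'}|J^s\Phi^{w,w'}|^2$ has supremum $\lesssim R^{2s+2n}$ and integral $\lesssim R^{2s+4n}$. Khintchine's inequality gives
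\[
R^{2np}\lesssim\mathbb E\|\Op_\tau(a)\|_p^p\lesssim\mathbb E\|a\|_{H^s_p}^p\lesssim R^{(s+n)p+2n}.
\]
Hence $s\ge n(1-2/p)$.

\textit{Step} 2. Let $p<\infty$, $\rho=n$ and $s=n(1-2/p)$. Take $a=\sum_{w\in\Gamma}\epsilon_w\la w\ra^{-n}\Phi^{w,0}$. Now $B$ is invertible, so the points $Bw$ are uniformly separated. Thus \eqref{packet} gives $\|a\|_{H_p^s}^p\lesssim\sum_\Gamma\la w\ra^{-2n}$. But $\mathbb E\|\Op_\tau(a)\|_p^2=\sum_\Gamma\la w\ra^{-2n}$. This sum tends to infinity with $R$, and $p>2$, so we have a contradiction.

\textit{Step} 3. Let $p=\infty$. It suffices to exclude $s=n$. Take $\phi\in\cS$ with $\|\phi\|_{L^1}\le1$, and put $g=J^{-n}\phi$, $G_z=\cW(z)\Op_\tau(g)\cW(z)^*$. For $b\in C_0^\infty$, \eqref{cov} gives Kato's identity $\Op_\tau(b*g)=\int b(z)G_z\,dz$. By hypothesis this operator has norm $\lesssim\|b\|_{L^\infty}$. Therefore
\[
\int|(u,G_zv)|\,dz\lesssim\|u\|_{L^2}\|v\|_{L^2}.
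\]
The functions $e_w=\cW(w)1_{[0,1]^n}$, $w\in\Z^n\times2\pi\Z^n$, form an orthonormal basis. Let $P_R$ project onto the span of those with $|w|\le R$. Taking for $u,v$ independent random signed sums of the $e_w$ with $|w|\le2R$, we get
\[
\int\|P_{2R}G_zP_{2R}\|_2\,dz\lesssim R^{2n}.
\]
If $w$ is a lattice point with $|w|\le R$, then $\|P_{2R}G_{z+w}P_{2R}\|_2\ge\|P_RG_zP_R\|_2$. So the integral of $\|P_RG_zP_R\|_2$ over a fundamental cell is bounded independently of $R$ and $\phi$. Letting $R\to\infty$ gives $\|J^{-n}\phi\|_{L^2}\lesssim1$. This fails along an approximate identity, since $\la\cdot\ra^{-n}\notin L^2(\R^{2n})$.
\end{proof}

\section{Schatten-class properties of pseudo-differential operators}

We can now state the characterizations. For real $\tau$ put
\[
\gamma=\begin{cases}2/p-1&\text{if $p\le2$ and $\tau\notin\{0,1\}$},\\ |1/p-1/2|&\text{otherwise}.\end{cases}
\]
Recall that each inclusion below is equivalent to the corresponding norm estimate. The first theorem is the sharp form of \cite[Theorems 6.1 and 6.2]{Arsu}.

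\begin{theorem}\label{main1}
Let $\tau\in\R$ and $\bs\in[0,\infty)^{2k}$.

$(\mathrm a)$ If $1<p\le2$, then $\Op_\tau(H_p^{\bs})\subset\cB_p$ if and only if $s_i\ge\gamma n_i$ for all $i$.

$(\mathrm b)$ If $p=1$ or $2<p\le\infty$, then $\Op_\tau(H_p^{\bs})\subset\cB_p$ if and only if $s_i>\gamma n_i$ for all $i$.
\end{theorem}

\begin{proof}
Sufficiency is \eqref{HS} for $p=2$ and Corollary \ref{above} for $p>2$. Let $1<p<2$. For $\tau=0$ combine Lemma \ref{local}(b), Theorem \ref{kernel}(a) and \eqref{loc}. For $\tau=1$ take adjoints, and for other $\tau$ use Corollary \ref{general}. For $p=1$, \cite[Theorem 6.1]{Arsu} states that $s_i>n_i/2$ suffices for $\tau=0$, hence also for $\tau=1$, and that $s_i>n_i$ suffices for every real $\tau$.

For necessity, note that $\Op_\tau$ maps $\prod_{i\le k}a_i(z_i,z_{k+i})$ to the tensor product of the operators $\Op_\tau(a_i)$. Fixing all factors but one as nonzero Schwartz functions reduces the problem to $k=1$. The Fourier transform conjugates $\Op_\tau(a)$ into $\Op_{1-\tau}(a(-\xi,x))$, and $\gamma$ is unchanged by $\tau\mapsto1-\tau$. So a condition necessary in one of the variables $x,\xi$ is necessary in both. Now use Lemmas \ref{small}(b) and \ref{unbounded}.
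\end{proof}

For ordinary derivatives (compare \cite[Theorems 6.4 and 6.5]{Arsu}), the critical order is allowed also at $p=1$, with one exception.

\begin{theorem}\label{main2}
Let $\tau\in\R$ and $1\le p\le\infty$. Then $\Op_\tau(W_p^{\bm})\subset\cB_p$ if and only if, for all $i$,
\[
\begin{array}{ll}
m_i\ge n_i/2&\text{when $p=1$ and $\tau\in\{0,1\}$},\\
m_i\ge\max(n_i,2)&\text{when $p=1$ and $\tau\notin\{0,1\}$},\\
m_i\ge\gamma n_i&\text{when $1<p\le2$},\\
m_i>\gamma n_i&\text{when $2<p\le\infty$}.
\end{array}
\]
\end{theorem}

\begin{proof}
For $1<p<\infty$ this is Theorem \ref{main1}. For $p=1$ and $\tau\in\{0,1\}$, sufficiency follows from Lemma \ref{local}(b), Theorem \ref{kernel}(b), \eqref{loc} and \eqref{HS}. For $p=1$ and other $\tau$ it is Corollary \ref{general}. If all $m_i>n_i/2$, then $W_\infty^{\bm}\subset H_\infty^{\bs}$ for some $s_i>n_i/2$ by \cite[Lemma 6.3]{Arsu}, which gives sufficiency for $p=\infty$. Necessity follows from Lemmas \ref{small}(c) and \ref{unbounded}, by the reductions in the preceding proof.
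\end{proof}

Finally we give the sharp form of \cite[Theorems 6.7--6.9]{Arsu}, for all matrices $\tau$.

\begin{theorem}\label{main3}
Let $\tau$ be a real $n\times n$ matrix, $\rho=\operatorname{rank}\tau(1-\tau)$ and $s\ge0$. Then $\Op_\tau(H_p^s)\subset\cB_p$ if and only if
\[
\begin{array}{ll}
s>n+\rho&\text{when $p=1$},\\
s\ge(n+\rho)(2/p-1)&\text{when $1<p\le2$},\\
s\ge n(1-2/p)&\text{when $2<p<\infty$ and $\rho<n$},\\
s>n(1-2/p)&\text{when $2<p<\infty$ and $\rho=n$},\\
s>n&\text{when $p=\infty$}.
\end{array}
\]
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition \ref{hardy}, Corollary \ref{above}(b) and Proposition \ref{critical}. Necessity follows from Lemmas \ref{small}(a) and \ref{large}.
\end{proof}

\begin{remark}
As in \cite{Arsu}, the parameter $\tau$ in Theorems \ref{main1} and \ref{main2} is a real number. We do not treat the mixed spaces for non-scalar $\tau$.
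\end{remark}

\appendix

\section{Wavelet coefficients of functions with integrable derivatives}

Here we prove Lemma \ref{L1}. We keep the notation of Section 5 and assume $n_i=2m_i$.

Each $\psi_\lambda$ is a derivative of admissible order of a bounded function on $R_\lambda$. We cut this function down to $E_\lambda$, using cutoffs that commute with as many of the derivatives as possible, and then absorb the error. This scheme of bounded approximate solution followed by absorption is in the spirit of Bourgain and Brezis \cite{BB}.

\begin{lemma}\label{cut}
There are $c,C_3>0$ with the following property. Let $\cA$ have degree at most $N$, let $h_0\ge C_3\log(2N)$ and let $\lambda\in\cA$. Then
\[
\psi_\lambda=\partial^\alpha f+g,\qquad|\alpha_i|\le m_i,\qquad|f|\lesssim1_{E_\lambda},
\]
where $g\in L^2$ is supported in $R_\lambda$. Moreover, for every $\bu\in\Z^{2k}$ and every $\bu$-neighbour $\lambda'$ of $\lambda$, whether in $\cA$ or not,
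\begin{equation}\label{error}
|(g,\psi_{\lambda'})|\lesssim2^{-c(h_0+|\bu|)}\,2^{-\sigma(-\bu)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $C_3$ so that $Nh^{2k}\le2^{h/(4n)}$ for all $h\ge h_0$. Apply the unitary dilation which turns $R_\lambda$ into a cube of side $C_0$. It preserves scalar products and relative levels. Below, $|\alpha_i|=m_i=n_i/2$ in every block that is actually dilated, so undoing the dilation also preserves $\sup|f|$.

\textit{Step} 1: \textit{a primitive.} In each block choose a \emph{main} coordinate in which the factor of $\psi_\lambda$ is a mother wavelet. Let $\partial_i$ be the derivative of order $m_i$ in that coordinate. If there is no such coordinate, then $j_i(\lambda)=0$; in that case choose any coordinate and put $\partial_i=1$. Since $n_i\ge2$, we can also choose a different, \emph{transversal} coordinate in each block. Put
\[
\partial'=\prod_{i\le k}\partial_i,\qquad\partial''=\prod_{i>k}\partial_i,\qquad\partial^\alpha=\partial'\partial''.
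\]
The vanishing moments give $\psi_\lambda=\partial^\alpha\Psi$, where $\Psi$ is supported in $R_\lambda$ and bounded in $C^{2n}$. For a $\bu$-neighbour $\lambda'=(\mu',\nu')$ we have
\begin{equation}\label{der}
|\partial^\alpha\psi_{\lambda'}|\lesssim|R_{\lambda'}|^{-1},\qquad\|\partial''\psi_{\nu'}\|_{L^1}\lesssim1 .
\end{equation}
Indeed, the $i$-th differentiated factor is $O(2^{u_i(n_i/2+m_i)})=O(2^{u_in_i})$. This remains true when $\partial_i=1$, because then $u_i\ge0$.

\textit{Step} 2: \textit{the cutoffs.} Let $\lambda'=(\mu',\nu')\in\cA_\lambda$ be a $\bt$-neighbour of $\lambda$, and call $h=|\bt|>h_0$ its height.

We say that $\lambda'$ is of the \emph{first kind} if $t_i\ge h/(2n)$ for some $i\le k$. Then $R_{\mu'}$ lies in a slab $S_{\lambda'}\subset\R^n_x$ of width $\lesssim2^{-h/(2n)}$, which restricts only the transversal coordinate of that block.

Otherwise $\lambda'$ is of the \emph{second kind}. Then $\sigma_1(\bt)\le h/2$, and $t_i=h$ for some $i>k$. So $R_{\nu'}$ lies in a slab of $\R^n_\xi$ of width $\lesssim2^{-h}$, again restricting only a transversal coordinate.

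Let $\chi(\xi)$ be the indicator of the complement of all slabs of the second kind. By \eqref{count},
\begin{equation}\label{chi}
|\{\xi\in R_\nu:\chi(\xi)=0\}|\lesssim\sum_{h>h_0}Nh^{2k}2^{h/2}2^{-h}\lesssim2^{-h_0/4}.
\end{equation}
For each column $\nu'$ let $0\le\eta_{\nu'}\le1$ be a rescaled copy of a fixed smooth bump, equal to $1$ on $R_{\nu'}$ and supported in its double. Put
\[
\theta_h(x,\xi)=\prod\big(1-1_{S_{\lambda'}}(x)\eta_{\nu'}(\xi)\big),
\]
where the product is over all $\lambda'$ of the first kind and of height $h$. Their columns have at most $(2h+1)^k$ levels, and each column contains at most $N$ elements of $\cA$. So a given $\xi$ lies in $\operatorname{supp}\eta_{\nu'}$ for at most $CNh^k\lesssim2^{h/(4n)}$ of the factors. It follows that
\begin{equation}\label{theta}
|\{x\in R_\mu:\theta_h(x,\xi)\ne1\}|\lesssim2^{-h/(4n)}\qquad\text{for every }\xi .
\end{equation}

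Define $f=\Psi\chi\prod_{h>h_0}\theta_h$. This function is bounded and vanishes outside $E_\lambda$. Put
\[
\kappa_{h_0}=1-\chi,\qquad\kappa_h=\chi\,(1-\theta_h)\prod_{h_0<h'<h}\theta_{h'}\quad(h>h_0),\qquad g_h=\partial^\alpha(\Psi\kappa_h).
\]
Then $\psi_\lambda=\partial^\alpha f+g$, where $g=\sum_{h\ge h_0}g_h$ is a finite sum.

The function $\kappa_h$ takes values in $[0,1]$. It does not depend on the main coordinates of $x$, and it is smooth in the main coordinates of $\xi$. Near any point only $O(2^h)$ of the bumps occurring in $\kappa_h$ are nonzero, and each differentiation of a bump costs $O(2^h)$. Since $\partial''$ has order at most $n/2$, we get $|g_h|\lesssim2^{nh}$.

\textit{Step} 3: \textit{the error.} Now let $\lambda'=(\mu',\nu')$ be an arbitrary $\bu$-neighbour of $\lambda$. We bound $I_h=|(g_h,\psi_{\lambda'})|$ in three ways. First, by the bound on $g_h$ and \eqref{meet},
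\begin{equation}\label{I1}
I_h\lesssim2^{nh}\frac{|R_\lambda\cap R_{\lambda'}|}{|R_{\lambda'}|^{1/2}}\lesssim2^{nh-(\sigma(\bu)+\sigma(-\bu))/2}\le2^{nh-|\bu|}.
\end{equation}
Second, moving $\partial^\alpha$ onto $\psi_{\lambda'}$ and using \eqref{der} and \eqref{meet},
\begin{equation}\label{I2}
I_h\lesssim\frac{|R_\lambda\cap R_{\lambda'}|}{|R_{\lambda'}|}\le2^{-\sigma(-\bu)}.
\end{equation}
Third,
\begin{equation}\label{I3}
I_h\lesssim2^{-h/(8n)}.
\end{equation}
For $h=h_0$ this follows from \eqref{chi} and the Schwarz inequality, since $g_{h_0}=(1-\chi)\psi_\lambda$. For $h>h_0$ we have $g_h=\partial''(\kappa_h\partial'\Psi)$. Moving only $\partial''$ and using the Schwarz inequality in $x$, we find
\[
I_h\le\|\partial''\psi_{\nu'}\|_{L^1}\,\sup_\xi\|(\kappa_h\partial'\Psi)(\cdot,\xi)\|_{L^2}.
\]
Now \eqref{I3} follows from \eqref{der} and \eqref{theta}.

Take the geometric mean of \eqref{I1}, \eqref{I2}, \eqref{I3} with weights $\delta$, $\frac12$, $\frac12-\delta$. For small $\delta=\delta(n)>0$ it gives $I_h\lesssim2^{-c(h+|\bu|)}2^{-\sigma(-\bu)/2}$ with $c>0$. Summing over $h\ge h_0$ proves \eqref{error}.
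\end{proof}

\begin{proof}[Proof of Lemma \ref{L1}]
We may assume $\varepsilon<c/(2n)$. Let $\Sigma(N)$ be the supremum of $\sum_{\cA}|c_\lambda|$ over all $\cA$ of degree at most $N$, and put $\Sigma^*=\sup_{N\ge1}N^{-\varepsilon}\Sigma(N)$. Since $K\in C_0^\infty$, the vanishing moments imply $\sum_\lambda|c_\lambda|<\infty$. Hence $\Sigma^*<\infty$.

Let $\cA$ have degree at most $N$ and let $\lambda\in\cA$. Pair the decomposition in Lemma \ref{cut} with $K$, and expand $K$ in the error term. This gives
\[
|c_\lambda|\lesssim\sum_{|\alpha_i|\le m_i}\int_{E_\lambda}|\partial^\alpha K|+\sum_{\bu}2^{-c(h_0+|\bu|)-\sigma(-\bu)/2}\sum_{\lambda'}|c_{\lambda'}|,
\]
where $\lambda'$ runs over the $\bu$-neighbours of $\lambda$.

We sum over $\lambda\in\cA$. The first term is controlled by Lemma \ref{sparse}. For fixed $\bu$, a given $\lambda'$ occurs at most $CN2^{\sigma(-\bu)/2}$ times, by \eqref{count}. The set of all $\lambda'$ that occur has degree at most $CN2^{2n|\bu|}$. Indeed, a given row $\mu'$ arises from at most $C2^{n|\bu|}$ rows $\mu$. Each of those contains at most $N$ elements of $\cA$, and each element gives at most $C2^{n|\bu|}$ columns $\nu'$. The count for columns is symmetric. Consequently
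\begin{align*}
\Sigma(N)&\le Ch_0^{2k}\|K\|_{W_1^{\bm}}+CN2^{-ch_0}\sum_{\bu}2^{-c|\bu|}\,\Sigma\big(CN2^{2n|\bu|}\big)\\
&\le Ch_0^{2k}\|K\|_{W_1^{\bm}}+C_\varepsilon N2^{-ch_0}N^\varepsilon\,\Sigma^* .
\end{align*}
Take $h_0=\lceil C_4\log(2N)\rceil$, with $C_4\ge C_3$ so large that $C_\varepsilon N2^{-ch_0}\le\frac12$ for all $N\ge1$. Dividing by $N^\varepsilon$ and taking the supremum, we get $\Sigma^*\le C'_\varepsilon\|K\|_{W_1^{\bm}}+\frac12\Sigma^*$. As $\Sigma^*$ is finite, the lemma follows.
\end{proof}

\end{document}
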